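# A short uniform proof of Mizuno's theorem on derived Picard groups of preprojective algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mizuno proved that the derived Picard group of a preprojective algebra $\Lambda$ of type $A$ or $D$ is $\operatorname{Out}(\Lambda)\ltimes B$, where $B$ is the braid group of the folded graph. We give a short proof that does not compute the automorphisms of $\Lambda$. It works in all Dynkin types, including $E_6,E_7,E_8$, and over any field. The classification of tilting complexes, which the original proof takes as input, is reproved along the way.

## 1. The theorem

Let $k$ be a field and $\Delta$ a Dynkin graph of type $A$, $D$ or $E$. Write $i\sim j$ for adjacent vertices, and choose signs $\epsilon_{ij}=-\epsilon_{ji}$. The preprojective algebra $\Lambda$ has arrows $x_{ij}\colon i\to j$ for $i\sim j$, and relations
$$\rho_i=\sum_{j\sim i}\epsilon_{ij}x_{ij}x_{ji}.$$
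Paths and automorphisms are multiplied from left to right. Modules are right modules, $S_i$ is the simple module at $i$, and ${}_\phi M$ is the bimodule $M$ with left action twisted by $\phi$. For a dg algebra $A$, the group $\operatorname{DPic}(A)$ consists of the isomorphism classes of invertible objects in the derived category of $A$-bimodules.

Let $W$ be the Weyl group, with simple roots $\alpha_i$ and longest element $w_0$. Define the involution $\iota$ by $w_0\alpha_i=-\alpha_{\iota i}$. An *orbit* is a set $\{i,\iota i\}$. For a set $J$ of vertices, let $w_J$ be the longest element of $\langle s_j:j\in J\rangle$. The fixed subgroup $W^\iota$ is a Coxeter group generated by the $w_J$ with $J$ an orbit. Its Coxeter graph is the *folded graph*. Let $B$ be its Artin braid group, with generators $\sigma_J$.

After changing $\phi\in\operatorname{Aut}(\Lambda)$ by an inner automorphism, we may and always do assume that $\phi(e_i)=e_{\pi i}$ for a permutation $\pi$. This $\pi$ depends only on the outer class of $\phi$. It is a graph automorphism, so it commutes with $\iota$. Thus $\operatorname{Out}(\Lambda)$ acts on $B$ by $\sigma_J^\phi=\sigma_{\pi J}$. The product in $\operatorname{Out}(\Lambda)\ltimes B$ is $(\phi,a)(\psi,b)=(\phi\psi,a^\psi b)$.

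**Theorem.** *There is a homomorphism $B\to\operatorname{DPic}(\Lambda)$, $b\mapsto T_b$, with the following properties.*

1. *The map*
$$\Theta\colon\operatorname{Out}(\Lambda)\ltimes B\to\operatorname{DPic}(\Lambda),\qquad(\phi,b)\mapsto{}_\phi\Lambda\otimes^{\mathbf L}_\Lambda T_b,$$
*is a group isomorphism.*
2. *Forgetting the left action, $b\mapsto T_b$ is a bijection from $B$ to the isomorphism classes of basic tilting complexes.*
3. *In $D(\Lambda)$ we have $T_{\sigma_J^{\pm1}b}\cong\mu_J^\pm(T_b)$, where $\mu_J^+$ and $\mu_J^-$ are left and right mutation at the summand $\bigoplus_{j\in J}e_jT_b$.*
4. *For algebraically closed $k$, the $T_{\sigma_J}$ are Mizuno's complexes $\tau^{\ge-1}(\Lambda\otimes^{\mathbf L}_{\widetilde\Lambda}\widetilde I_{w_J}\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda)$. The notation is recalled in §7.*

### Previous results

Over an algebraically closed field, Aihara and Mizuno [AM] classified the tilting complexes by $B$. Using this, Mizuno [M] proved (2) and (3) for the complexes in (4), and proved (1) in types $A$ and $D$.

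The proof of (1) in [M] describes generators of $\operatorname{Aut}(\Lambda)$ and lifts them to the completed affine preprojective algebra $\widetilde\Lambda$. In type $D$ this requires long power series calculations, and type $E$ is left open. I know of no other proof of (1), and of none in type $E$.

### What is new

We replace $\widetilde\Lambda$ by the completed derived preprojective algebra $\Gamma$ of $\Delta$ itself. This gives two simplifications.

* As a graded algebra, $\Gamma$ has no relations. So *any* lift of $\phi$ on the arrows extends to an automorphism of $\Gamma$ (Lemma 1). This replaces all of [M, §5] and settles type $E$.
* The action of $B$ descends from $\Gamma$ to $\Lambda$, and the descent is unique (§5). The braid relations and the semidirect product law are therefore inherited, with no calculation of truncated tensor products.

The other arguments adapt known ideas and are proved here in full. The twists in §4 and their braid relations are due to Mizuno and Yang [MY], following [IR, BIRS]. Deducing braid relations by conjugation follows Seidel and Thomas [ST]. The use of $w_0$ in §5 comes from [AM, §5]. Proposition 8 uses the normal form method of Brav and Thomas [BT], and Proposition 9 uses the width reduction method of Hara and Wemyss [HW]. No theorem of [M] or [AM] is assumed.

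## 2. Standard facts

Juxtaposition of complexes denotes the derived tensor product, and $(-)^*$ is the $k$-dual. A *perfect generator* over $A$ is an object generating the same thick subcategory of $D(A)$ as $A$. Besides basic properties of derived categories and Coxeter groups, parts (1) and (2) use three facts.

**(F1) Self-injectivity** [BBK, Theorem 4.8]. The algebra $\Lambda$ is finite-dimensional, and $\Lambda^*\cong{}_\eta\Lambda$ for an automorphism $\eta$ inducing $\iota$ on the vertices.

Hence $\nu=-\otimes_\Lambda\Lambda^*$ is an exact autoequivalence with $\nu S_i=S_{\iota i}$. Recall Serre duality: $\operatorname{Hom}(P,Y)^*\cong\operatorname{Hom}(Y,\nu P)$ for perfect $P$.

**(F2) Derived Morita theory** [K1, R]. A dg $A$-bimodule $X$ is invertible if and only if $X_A$ is a perfect generator and $A\to\mathbf R\mathrm{Hom}_A(X,X)$ is a quasi-isomorphism. In that case $\mathbf R\mathrm{Hom}_A(X,Y)\cong YX^{-1}$. A tilting complex over $\Lambda$ with endomorphism algebra isomorphic to $\Lambda$ is isomorphic in $D(\Lambda)$ to an element of $\operatorname{DPic}(\Lambda)$. An element of $\operatorname{DPic}(\Lambda)$ that is isomorphic to $\Lambda$ in $D(\Lambda)$ equals ${}_\phi\Lambda$ for a unique $\phi\in\operatorname{Out}(\Lambda)$.

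**(F3) Folding** (Steinberg; see [GI, Theorem 1]). For $u,v\in W^\iota$, the lengths of $u$ and $v$ add in the Coxeter group $W^\iota$ if and only if $\ell(uv)=\ell(u)+\ell(v)$ in $W$.

Put $L(w)=\{i:\ell(s_iw)<\ell(w)\}$ and $R(w)=L(w^{-1})$. For $w\in W^\iota$ these sets are unions of orbits. Let $\sigma_w\in B$ be the lift of a reduced word for $w$ in $W^\iota$. By (F3), for an orbit $J$,
$$\sigma_{ww_J}=\begin{cases}\sigma_w\sigma_J^{-1}&\text{if }J\subseteq R(w),\\ \sigma_w\sigma_J&\text{otherwise,}\end{cases}$$
and similarly on the left.

Put $\delta=\sigma_{w_0}$. With $u=w_Jw_0=w_0w_J$ we have $\delta=\sigma_J\sigma_u=\sigma_u\sigma_J$. So $\delta$ is central, and for each $b\in B$ the element $b\delta^m$ is a positive word for large $m$.

## 3. Automorphisms lift

Add to the quiver of $\Lambda$ a loop $t_i$ at each vertex. Give $x_{ij}$ degree $0$ and weight $1$. Give $t_i$ degree $-1$ and weight $2$. Let $\Gamma$ be the graded path algebra, completed with respect to weight in each degree, with differential
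$$dx_{ij}=0,\qquad dt_i=\rho_i.$$
Since $d$ preserves weight and $\Lambda$ is finite-dimensional, $H^0\Gamma=\Lambda$.

As $\Gamma$ lies in degrees $\le0$, the usual truncations exist. In particular, a dg module or bimodule with cohomology only in degree $0$ is isomorphic, in the derived category, to the $\Lambda$-module or $\Lambda$-bimodule $H^0$.

**Lemma 1.** *Every automorphism $\phi$ of $\Lambda$ with $\phi(e_i)=e_{\pi i}$ is induced by a dg automorphism $\hat\phi$ of $\Gamma$.*

*Proof.* In type $A_1$ we have $\Lambda=k$, so assume that each vertex has a neighbour. Put $\hat\phi(e_i)=e_{\pi i}$, and choose any lifts $\hat\phi(x_{ij})\in e_{\pi i}\Gamma^0e_{\pi j}$ of the $\phi(x_{ij})$. Then $\hat\phi(\rho_i)$ vanishes in $H^0\Gamma$. So it equals $dy_i$ for some $y_i\in e_{\pi i}\Gamma^{-1}e_{\pi i}$, and we put $\hat\phi(t_i)=y_i$.

Up to terms of higher weight,
$$\hat\phi(x_{ij})=c_{ij}x_{\pi i,\pi j},\qquad\hat\phi(t_i)=c_it_{\pi i}.$$
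Here $c_{ij}\ne0$, because $\phi$ is bijective on $\operatorname{rad}\Lambda/\operatorname{rad}^2\Lambda$. The weight $2$ part of $dy_i=\hat\phi(\rho_i)$ gives $c_i=\pm c_{ij}c_{ji}\neq0$. Thus $\hat\phi$ extends to a continuous dg endomorphism that is bijective on the associated graded algebra of the weight filtration. By completeness it is bijective. ∎

## 4. Twists over $\Gamma$

Regard $S_i$ also as a one-dimensional bimodule, and let $I_i=\ker(\Gamma\to S_i)$. Sorting paths by their first or last arrow gives decompositions of graded one-sided modules:
$$I_i=(1-e_i)\Gamma\oplus t_i\Gamma\oplus\bigoplus_{j\sim i}x_{ij}\Gamma=\Gamma(1-e_i)\oplus\Gamma t_i\oplus\bigoplus_{j\sim i}\Gamma x_{ji}.\tag{4.1}$$
Thus $e_jI_i=e_j\Gamma$ for $j\neq i$, and $e_iI_i$ is the cone of a map $e_i\Gamma\to\bigoplus_{j\sim i}e_j\Gamma$. The same holds on the left. So $I_i$ is a perfect generator, and the functors $\operatorname{Hom}_\Gamma(I_i,-)$ and $-\otimes_\Gamma I_i$ need not be derived.

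**Lemma 2.** *The bimodule $I_i$ is invertible.*

*Proof.* By (F2), it suffices to show that left multiplication $\Gamma e_j\to\operatorname{Hom}_\Gamma(e_jI_i,I_i)$ is a quasi-isomorphism for each $j$. For $j\ne i$ both sides equal $\Gamma e_j$.

A graded map $f\colon e_iI_i\to I_i$ is freely determined by the elements
$$f(x_{ij})\in\Gamma e_j,\qquad f(t_i)\in\Gamma t_i\oplus\bigoplus_{j\sim i}\Gamma x_{ji}.$$
Left multiplication by $\gamma\in\Gamma e_i$ has $f(t_i)=\gamma t_i$. So the Hom complex is $\Gamma e_i\oplus C$, where $C$ consists of the $f$ with $f(t_i)\in\bigoplus_j\Gamma x_{ji}$. The differential is
$$(\partial f)(x_{ij})=d(f(x_{ij})),\qquad(\partial f)(t_i)=d(f(t_i))-(-1)^{|f|}\sum_{j\sim i}\epsilon_{ij}f(x_{ij})x_{ji}.$$
Hence $C$ is a subcomplex. Up to shift it is the cone of an isomorphism $\bigoplus_{j\sim i}\Gamma e_j\to\bigoplus_{j\sim i}\Gamma x_{ji}$, so it is acyclic. ∎

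For a dg module $M$, the second decomposition in (4.1) gives
$$(MI_i)e_j=Me_j\quad(j\ne i),\qquad(MI_i)e_i=\operatorname{Cone}\Big(Me_i\xrightarrow{(\epsilon_{ij}x_{ij})}\bigoplus_{j\sim i}Me_j\Big).\tag{4.2}$$
So $I_i$ acts as $s_i$ on the dimension vector $\sum_j\chi(Me_j)\alpha_j$, when $H^*M$ is finite-dimensional.

By (4.2), $S_iI_i\cong S_i[1]$, and $S_iI_j\cong S_i$ for distinct nonadjacent $i,j$. If $i\sim j$, then $S_iI_j$ is the two-dimensional module with basis $m=1\otimes e_i$ and $mx_{ij}$. Applying (4.2) again gives $S_iI_jI_i\cong S_j$.

**Lemma 3.** *The $I_i$ satisfy the braid relations of $\Delta$ in $\operatorname{DPic}(\Gamma)$.*

*Proof.* We claim that if $X$ is invertible and $S_iX\cong S_j$ as right modules, then $I_iX\cong XI_j$. As left modules,
$$X^{-1}S_i\cong\mathbf R\mathrm{Hom}_{\Gamma^{\rm op}}(X,S_i^*)\cong(S_iX)^*\cong S_j.$$
The bimodule $S_i$ is $S_i\otimes_kS_i$, so $X^{-1}S_iX\cong S_j$ as bimodules. Conjugating the triangle $I_i\to\Gamma\to S_i$ therefore exhibits $X^{-1}I_iX$ as the fibre of a nonzero bimodule morphism $\Gamma\to S_j$. Such a morphism is determined by its effect on $H^0$, so it is unique up to a scalar. This proves the claim.

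Now take $X=I_j$ for nonadjacent $i,j$, and $X=I_jI_i$ for $i\sim j$. ∎

Reduced words therefore define $I_w\in\operatorname{DPic}(\Gamma)$ for all $w\in W$. From now on, to say that a complex *is a module* means that its cohomology is finite-dimensional and lies in degree $0$.

**Lemma 4.**

(a) *If $i\notin L(w)$, then $S_iI_w$ is a module. If $i\in L(w)$, then $S_iI_w[-1]$ is a module.*

(b) *For any set $J$ of vertices, tensoring with $I_{w_J}[-1]$ permutes the $S_j$ with $j\in J$.*

*Proof.* (a) Let $i\notin L(w)$. We use induction on $\ell(w)$, the case $w=1$ being clear. Write $w=s_jv$ with $\ell(v)<\ell(w)$. Then $j\ne i$ and $j\notin L(v)$.

If $i\notin L(v)$, then $S_iI_v$ and $S_jI_v$ are modules by induction. So is $S_iI_w=(S_iI_j)I_v$, since $S_iI_j$ is a module with composition factors among $S_i,S_j$.

If $i\in L(v)$, write $v=s_iu$. Then $\ell(s_is_js_iu)=\ell(u)+3$. This forces $i\sim j$ and, by the braid relation, $j\notin L(u)$. So $S_iI_w=S_iI_jI_iI_u\cong S_jI_u$ is a module by induction.

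Finally, if $i\in L(w)$, then $S_iI_w\cong S_iI_{s_iw}[1]$, and the first assertion applies to $s_iw$.

(b) By (a), $S_jI_{w_J}[-1]$ is a module. Its dimension vector is $-w_J\alpha_j$, and $-w_J$ permutes the simple roots indexed by $J$. ∎

**Lemma 5.** *The fibre of the bimodule map $\Gamma\to\Lambda$ is $\Omega:=I_{w_0}$. In particular, $H^n\Omega=0$ for $n\ge0$.*

*Proof.* Take a reduced word $w_0=s_{i_1}\cdots s_{i_N}$. The inclusions $I_i\subset\Gamma$ give bimodule morphisms
$$\Omega=I_{i_1}\cdots I_{i_N}\to I_{i_2}\cdots I_{i_N}\to\dots\to\Gamma.$$
Their cones $S_{i_r}I_{i_{r+1}}\cdots I_{i_N}$ are modules by Lemma 4(a). Hence so is the cone $C$ of the composite.

Now $\Omega$ has cohomology in degrees $\le0$, and $S_i\otimes_\Lambda H^0\Omega=H^0(S_i\Omega)=0$ for every $i$, again by Lemma 4(a). Nakayama's lemma gives $H^0\Omega=0$. So $H^0\Gamma\to H^0C$ is an isomorphism, which identifies $\Gamma\to C$ with $\Gamma\to\Lambda$. ∎

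## 5. Descent to $\Lambda$

By (F3), $\sigma_J\mapsto I_{w_J}$ defines a homomorphism $B\to\operatorname{DPic}(\Gamma)$. We write it as $b\mapsto I_b$; it sends $\sigma_w$ to $I_w$. Put
$$P_b=I_b\otimes^{\mathbf L}_\Gamma\Lambda\in D(\Gamma^{\rm op}\otimes_k\Lambda).$$

Let $\hat\phi$ be a lift as in Lemma 1. It maps the ideal $I_i$ onto $I_{\pi i}$, so $x\otimes y\mapsto\hat\phi(x)y$ is an isomorphism $I_i\otimes_\Gamma{}_{\hat\phi}\Gamma\cong{}_{\hat\phi}I_{\pi i}$. Thus conjugation by ${}_{\hat\phi}\Gamma$ takes $I_i$ to $I_{\pi i}$, and hence $I_b$ to $I_{b^\phi}$. Tensoring with $\Lambda$ gives
$$P_b\otimes_\Lambda{}_\phi\Lambda\cong{}_{\hat\phi}(P_{b^\phi}).\tag{5.1}$$

**Lemma 6.** *The complex $P_b$ is tilting over $\Lambda$, and the left action $\Lambda=H^0\Gamma\to\operatorname{End}_{D(\Lambda)}(P_b)$ is bijective.*

*Proof.* Write $X=I_b$ and $P=P_b$. Since $X$ is a perfect generator over $\Gamma$, so is $P$ over $\Lambda$.

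As $\delta$ is central, $\mathbf R\mathrm{Hom}_\Gamma(X,X\Omega)\cong X\Omega X^{-1}\cong\Omega$, which has no cohomology in degrees $\ge0$. Apply $\mathbf R\mathrm{Hom}_\Gamma(X,-)$ to the triangle $X\Omega\to X\to P$ given by Lemma 5. We find that the natural map
$$H^n\Gamma=\operatorname{Hom}_{D(\Gamma)}(X,X[n])\to\operatorname{Hom}_{D(\Gamma)}(X,P[n])=\operatorname{Hom}_{D(\Lambda)}(P,P[n])$$
is bijective for $n\ge0$. This proves the assertion about the left action, and shows that $\operatorname{Hom}(P,P[n])=0$ for $n>0$.

The automorphism $\eta$ of (F1) fixes each orbit, so $b^\eta=b$. By (5.1), $\nu P\cong P$ in $D(\Lambda)$. Serre duality now gives $\operatorname{Hom}(P,P[-n])^*\cong\operatorname{Hom}(P,P[n])=0$ for $n>0$. ∎

**Proposition 7.** *There is a unique $T_b\in\operatorname{DPic}(\Lambda)$ that becomes isomorphic to $P_b$ when its left action is restricted to $\Gamma$. The maps $b\mapsto T_b$ and $\Theta$ are homomorphisms.*

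*Proof.* By Lemma 6 and (F2), some $U\in\operatorname{DPic}(\Lambda)$ is isomorphic to $P_b$ in $D(\Lambda)$. The $\Gamma$-$\Lambda$-bimodule $P_bU^{-1}$ is then isomorphic to $\Lambda$ in $D(\Lambda)$. So it is isomorphic to its $H^0$, which is a bimodule ${}_\psi\Lambda$. The endomorphism $\psi$ is bijective by Lemma 6. Take $T_b={}_\psi U$.

Suppose $T,T'\in\operatorname{DPic}(\Lambda)$ have isomorphic restrictions. Then the only cohomology of $T'T^{-1}$ is the bimodule $\Lambda$ in degree $0$, so $T'\cong T$. This proves uniqueness, and shows that identities in $\operatorname{DPic}(\Lambda)$ can be checked after restriction.

The restriction of $T_aT_b$ is $I_a\otimes^{\mathbf L}_\Gamma T_b\cong I_a\otimes^{\mathbf L}_\Gamma P_b\cong P_{ab}$. Hence $T_aT_b\cong T_{ab}$. Likewise (5.1) gives
$$T_b\otimes_\Lambda{}_\phi\Lambda\cong{}_\phi\Lambda\otimes_\Lambda T_{b^\phi}.$$
Together with ${}_\phi\Lambda\otimes_\Lambda{}_\psi\Lambda\cong{}_{\phi\psi}\Lambda$, these identities say that $\Theta$ is a homomorphism. ∎

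## 6. Bijectivity

For $Y\in D(\Lambda)$, adjunction gives isomorphisms in $D(\Gamma)$:
$$YT_b\cong\mathbf R\mathrm{Hom}_\Lambda(P_{b^{-1}},Y)\cong\mathbf R\mathrm{Hom}_\Gamma(I_b^{-1},Y)\cong YI_b.$$
So $YT_b$ and $YI_b$ have the same cohomology modules.

We now work in $D^b(\operatorname{mod}\Lambda)$. Let $D^{[p,q]}$ consist of the complexes with cohomology in degrees $p,\dots,q$. Write $T_w=T_{\sigma_w}$ for $w\in W^\iota$, and $T_J=T_{\sigma_J}$ for an orbit $J$. Lemma 4 and (4.2) give three rules.

* **(T1)** $S_iT_w$ lies in degree $-1$ if $i\in L(w)$, and in degree $0$ otherwise. Consequently $D^{[p,q]}T_w\subseteq D^{[p-1,q]}$.
* **(T2)** Tensoring with $T_J[-1]$ permutes the $S_j$ with $j\in J$.
* **(T3)** $H^n(YT_J)e_i\cong H^n(Y)e_i$ for $i\notin J$.

**Proposition 8.** *If $T_b\cong\Lambda$ in $D(\Lambda)$, then $b=1$.*

*Proof.* Choose $m\ge1$ such that $c=b\delta^m$ is a positive word. By (F2), $T_b$ has the form ${}_\phi\Lambda$. So by (T1) every $S_iT_c$ is nonzero and lies in degree $-m$.

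We can write
$$c=\sigma_{w_1}\cdots\sigma_{w_r},\qquad1\ne w_h\in W^\iota,\qquad R(w_h)\subseteq L(w_{h+1}).$$
Indeed, start from a positive word for $c$. Whenever an orbit $J$ lies in $R(w_h)\setminus L(w_{h+1})$, move $\sigma_J$ from the $h$-th factor to the next. This increases $\sum_hh\,\ell(w_h)$, so the process stops. The trivial factors are then at the beginning, and we delete them.

*Claim: for any product $c$ of this form and any $i\in L(w_1)$, we have $H^{-r}(S_iT_c)\ne0$.*

By (T1), $S_iT_{w_1}=M[1]$ for a nonzero module $M$. This settles $r=1$. For $r>1$, choose a simple submodule $S_j\subseteq M$, and let $J$ be the orbit of $j$.

If $j\notin R(w_1)$, then $MT_J=S_iT_{w_1w_J}[-1]$ lies in degrees $\ge0$, while $S_jT_J$ lies in degree $-1$. This would give $\operatorname{Hom}(S_j,M)=0$. So $j\in R(w_1)\subseteq L(w_2)$.

Put $c'=\sigma_{w_2}\cdots\sigma_{w_r}$. By (T1), the functor $N\mapsto H^{1-r}(NT_{c'})$ is left exact on modules. It is nonzero on $S_j$ by induction, hence nonzero on $M$. Its value on $M$ is $H^{-r}(S_iT_c)$, which proves the claim.

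The claim forces $r=m$. If some $i$ were not in $L(w_1)$, then (T1) would put $S_iT_c$ in degrees $\ge1-m$, a contradiction. So $w_1=w_0$, and the inclusions $R(w_h)\subseteq L(w_{h+1})$ give $w_h=w_0$ for all $h$. Thus $c=\delta^m$ and $b=1$. ∎

**Proposition 9.** *Every basic tilting complex $Y$ is isomorphic in $D(\Lambda)$ to some $T_b$.*

*Proof.* Suppose $Y\in D^{[p,q]}$ with $p<q$. Choose $w\in W^\iota$ of maximal length such that $Z=YT_w\in D^{[p,q]}$. We show that $H^qZ=0$.

Otherwise $H^qZ$ has a simple quotient $S_i$. Let $J$ be the orbit of $i$. If $i\in R(w)$, then $ZT_J^{-1}=YT_{ww_J}$ lies in degrees $\le q$ by (T1), while $S_i[-q]T_J^{-1}$ lies in degree $q+1$ by (T2). This contradicts $\operatorname{Hom}(Z,S_i[-q])\ne0$. So $i\notin R(w)$. Hence $ww_J$ is longer than $w$, and $ZT_J=YT_{ww_J}\in D^{[p-1,q]}$.

By maximality, $H^{p-1}(ZT_J)\ne0$. By (T3), this module has a simple submodule indexed by $J$. Applying $T_J^{-1}$ and (T2), we obtain a nonzero map $S_j[-p]\to Z$ with $j\in J=\{i,\iota i\}$. Thus $S_i$ embeds in $H^p(Z\oplus\nu Z)$, and
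$$\operatorname{Hom}\big(Z,(Z\oplus\nu Z)[p-q]\big)=\operatorname{Hom}\big(H^qZ,H^p(Z\oplus\nu Z)\big)\ne0.$$
By Serre duality, the left side is $\operatorname{Hom}(Z,Z[p-q])\oplus\operatorname{Hom}(Z,Z[q-p])^*$. This vanishes because $Z$ is tilting, a contradiction.

So $Z\in D^{[p,q-1]}$. Repeating the argument, we find $a\in B$ such that $YT_a$ lies in a single degree. By Lemma 4(b), $T_\delta^{\pm1}$ moves modules by one degree, so we may take this degree to be $0$.

Over a self-injective algebra, a module of finite projective dimension is projective. So $YT_a$ is a basic projective generator, that is, $YT_a\cong\Lambda$. Hence $Y\cong T_{a^{-1}}$. ∎

**Proof of Theorem (1) and (2).** If $T_a\cong T_b$ in $D(\Lambda)$, then $T_{ab^{-1}}\cong\Lambda$ there. So Propositions 8 and 9 give (2).

Any $X\in\operatorname{DPic}(\Lambda)$ is a tilting complex with endomorphism algebra $\Lambda$, and is therefore basic. By (2), there is a unique $b$ with $XT_b^{-1}\cong\Lambda$ in $D(\Lambda)$. By (F2), $XT_b^{-1}\cong{}_\phi\Lambda$ for a unique $\phi\in\operatorname{Out}(\Lambda)$. So the homomorphism $\Theta$ is bijective. ∎

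## 7. Identification of the generators

It remains to check that our isomorphism is the one stated in [M].

**Proof of Theorem (3).** Recall that left mutation of $U\oplus V$ at $U$ replaces $U$ by the cone of its minimal left $\operatorname{add}V$-approximation. Right mutation is its inverse [AI, Proposition 2.33].

Put $e=\sum_{j\in J}e_j$. By (4.1), $e_iT_J\cong e_i\Lambda$ for $i\notin J$. Let $Q$ be the minimal complex of projectives representing $eT_J\in D^{[-1,0]}$.

Projective modules are injective, so the differentials of $Q$ kill socles. Hence $Q$ has terms only in degrees $-1$ and $0$, and $\operatorname{soc}Q^{-1}\subseteq H^{-1}(T_J)$. By (T3) this socle is supported on $J$. Since $\iota J=J$, we get $Q^{-1}\in\operatorname{add}e\Lambda$.

For $j\in J$, the multiplicity of $e_j\Lambda$ in $Q^{-n}$ is $\dim\operatorname{Hom}(eT_J,S_j[n])$. By (T2) it is $1$ for $n=1$, and $0$ otherwise. Therefore
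$$Q=(e\Lambda\xrightarrow{f}Q^0),\qquad Q^0\in\operatorname{add}(1-e)\Lambda.$$
The vanishing of $\operatorname{Hom}(Q,(1-e)\Lambda[1])$ says that $f$ is a left $\operatorname{add}(1-e)\Lambda$-approximation. It is minimal because $T_J$ is basic.

So $T_J\cong\mu_J^+(\Lambda)$, compatibly with the labelling of summands by orbits. Applying the equivalence $-\otimes^{\mathbf L}_\Lambda T_b$ gives $T_{\sigma_Jb}\cong\mu_J^+(T_b)$. Replacing $b$ by $\sigma_J^{-1}b$ gives the other sign. ∎

**Proof of Theorem (4).** Let $\widetilde\Lambda$ be the completed preprojective algebra of the extended Dynkin graph, with extending vertex $0$. Then $\Lambda=\widetilde\Lambda/\mathfrak a$, where $\mathfrak a=\widetilde\Lambda e_0\widetilde\Lambda$. Put $\widetilde I_i=\widetilde\Lambda(1-e_i)\widetilde\Lambda$, and let $\widetilde I_w$ be the product of these ideals along a reduced word for $w\in W$. Let $\widetilde\Gamma$ and $I_i'$ be the analogues of $\Gamma$ and $I_i$ for the extended graph.

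For this comparison only, we use two more standard facts.

* The ideal $\widetilde I_w$ is also the derived tensor product of the $\widetilde I_i$ along a reduced word [IR, BIRS].
* The projection $\widetilde\Gamma\to\widetilde\Lambda$ is a quasi-isomorphism [K2, §4.2]. This holds weight by weight, so it survives completion.

The second fact identifies $I_i'$ with $\widetilde I_i$. Killing the paths through $0$ gives a dg map $\widetilde\Gamma\to\Gamma$. The first decomposition in (4.1), applied to both graphs, shows that $I_i'\otimes_{\widetilde\Gamma}\Gamma\cong I_i$ as bimodules for $i\ne0$. Iterating along a reduced word for $w_J$ and using Proposition 7, we get
$$\widetilde I_{w_J}\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda\cong T_J\quad\text{in }D(\widetilde\Gamma^{\rm op}\otimes_k\Lambda)\simeq D(\widetilde\Lambda^{\rm op}\otimes_k\Lambda).$$
Hence, as complexes of $\Lambda$-bimodules,
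$$E:=\Lambda\otimes^{\mathbf L}_{\widetilde\Lambda}\widetilde I_{w_J}\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda\cong(\Lambda\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda)\otimes^{\mathbf L}_\Lambda T_J.$$

Since $\operatorname{Tor}_1^{\widetilde\Lambda}(\Lambda,\Lambda)=\mathfrak a/\mathfrak a^2=0$, the multiplication map $\Lambda\otimes^{\mathbf L}_{\widetilde\Lambda}\Lambda\to\Lambda$ has fibre in degrees $\le-2$. So does the induced map $E\to T_J$. As $T_J$ lies in degrees $-1$ and $0$, we conclude that $\tau^{\ge-1}E\cong T_J$. ∎
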